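\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Tsirelson spaces and their modified versions]{Higher order Tsirelson spaces and their modified versions: sharp constants and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Schlumprecht proved that the Tsirelson space $T[\cS_\xi,\theta]$ is $3$-isomorphic to its modified version, for Schreier families built from suitably chosen approximating sequences. We lower the constant to $\min\{2-\theta,5/3\}$. For $\xi\ge3$ we also obtain the constant $1+\theta$, which is optimal for small $\theta$. The two norms are asymptotically isometric exactly when $\xi\ge3$, and for the classical Tsirelson space the best asymptotic constant is $5/4$. Finally, we show that the two spaces are isomorphic for every choice of approximating sequences if and only if $\xi<\omega^2$. In particular, the isomorphism fails for some regular families.
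\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1974, Figiel and Johnson \cite{FJ} described the dual $T$ of Tsirelson's space \cite{Ts} by an implicit formula, in which a vector is cut into successive pieces. Two years later, Johnson \cite{Jo} allowed the pieces to be merely disjoint, and Casazza and Odell \cite{CO} then found that this modification gives an equivalent norm. Both definitions make sense for any regular family $\cF$ and any $0<\theta<1$. They lead to spaces $T[\cF,\theta]$ and $T_M[\cF,\theta]$, with norms $\|\cdot\|\le\|\cdot\|_M$. The main examples come from the Schreier families $\cS_\xi$, $\xi<\omega_1$, of Alspach and Argyros \cite{AA}, and $T=T[\cS_1,1/2]$.

Bellenot \cite{Be} proved that $\|\cdot\|_M\le\theta^{-1}\|\cdot\|$ for $\xi=1$, and Manoussakis \cite{Ma} obtained the constant $3$ for finite $\xi$. Chu and Schlumprecht \cite{CS} reached all countable $\xi$, again with the constant $3$. They impose a condition on the sequences used to define the Schreier families at limit ordinals. For mixed Tsirelson spaces, which involve infinitely many families and weights, the isomorphism is known to fail in many cases \cite{ADKM,LeT}.

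Our first goal is to sharpen the theorem of Chu and Schlumprecht. Under a slightly weaker form of their condition, we replace $3$ by $\min\{2-\theta,5/3\}$. This also improves Bellenot's estimate for every $\theta$. For $\xi\ge3$ the two norms turn out to be much closer:
$$\|x\|\ \le\ \|x\|_M\ \le\ \|x\|+\theta\|x\|_\infty ,$$
and the resulting constant $1+\theta$ is the best possible for all small $\theta$ (Theorem \ref{T:global}). On vectors supported in $[n,\infty)$, the best constant tends to $1$ as $n\to\infty$ if and only if $\xi\ge3$. For $\xi=1$ and $\theta\ge1/2$ it tends to $(3-\theta)/2$, which is $5/4$ in the case of $T$ (Theorem \ref{T:tail}). We do not determine the best constant for every pair $(\xi,\theta)$. For the whole space $T$, our results place it in $[5/4,3/2]$.

Our second goal is to decide whether the condition at limit ordinals can be dropped. It can for $\xi<\omega^2$. For every $\xi\ge\omega^2$, however, a generic choice of approximating sequences produces spaces $T[\cS_\xi,\theta]$ and $T_M[\cS_\xi,\theta]$ which are not isomorphic under any linear map (Theorem \ref{T:choice}).

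Section 2 collects the facts on Schreier families that we need. The estimates on the whole space are proved in Section 3, and the asymptotic ones in Section 4. Section 5 deals with arbitrary approximating sequences.

\section{Schreier families of higher order}

All intervals are intervals of integers. For finite $A,B\subset\N$, we write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$; the relations $n<A$ and $n\le A$ are read in the same way. We put $A_{>n}=A\cap(n,\infty)$, and similarly $A_{<n}$. A family of finite sets is \emph{regular} if it is compact in $\{0,1\}^\N$, hereditary, and spreading. For regular families, let
$$\cF[\cG]\ =\ \Big\{\bigcup_{i=1}^kE_i\,:\,E_1<\dots<E_k\text{ in }\cG\setminus\{\emptyset\},\ \{\min E_i:i\le k\}\in\cF\Big\}.$$
This operation is associative, and $\cF^{[m]}$ denotes its $m$th power.

Let $\cS_0=\{E:|E|\le1\}$, $\cS_1=\{E:|E|\le E\}$, and $\cS_{\gamma+1}=\cS_1[\cS_\gamma]$. We agree that $\cF^{[0]}=\cS_0$. An \emph{approximating system} for $\xi$ assigns to each limit ordinal $\lambda\le\xi$ a strictly increasing sequence $(\alpha(\lambda,n))_{n=1}^\infty$ of successor ordinals with supremum $\lambda$. Given such a system, one puts
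$$\cS_\lambda\ =\ \{E\,:\,E\in\cS_{\alpha(\lambda,n)}\text{ for some }n\le E\}.$$
The following facts hold for every system, by transfinite induction.
\begin{enumerate}
\item[(S1)] $\cS_\xi$ is regular, and its only member containing $1$ is $\{1\}$.
\item[(S2)] If $1\le\gamma\le\xi$, there is $m$ such that $m\le E\in\cS_\gamma$ implies $E\in\cS_\xi$. For finite $\gamma$ one can take $m=\gamma$.
\item[(S3)] If $\emptyset\ne A<a$ and $A\cup\{a\}\in\cS_\xi$, then $A\cup\{b\}\in\cS_\xi$ for all $b>A$.
\end{enumerate}

For $x\in c_{00}$, let $Ex$ be the restriction of $x$ to $E$, let $x(E)=\sum_{j\in E}x_j$, and let $\ran x$ be the smallest interval containing $\supp x$. A \emph{probability vector} is a nonnegative $x\in c_{00}$ with $x(\N)=1$. We recall a standard result on special convex combinations.

\begin{prop}[{\cite[Section 3]{OTW}}]\label{P:scc}
Let $\gamma<\xi$, $\ve>0$, and let $M\subset\N$ be infinite. There is a probability vector $y$ with $\supp y\subset M$, $\supp y\in\cS_\xi$, and $y(E)<\ve$ for all $E\in\cS_\gamma$.
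\end{prop}

\emph{Until the end of Section 4, we assume that for all limit ordinals $\lambda\le\xi$ and all $n\in\N$,}
\begin{equation}\label{E:H}
A,B\in\cS_{\alpha(\lambda,n)},\quad A<B,\quad n<A\cup B\quad\Longrightarrow\quad A\cup B\in\cS_{\alpha(\lambda,n+1)}.
\end{equation}
In \cite[(2.4)]{CS} this is required whenever $1<A\cup B$, so all the spaces considered there are covered. Taking $B=\emptyset$ gives
\begin{equation}\label{E:nest}
E\in\cS_{\alpha(\lambda,m)},\quad m\le n\le E\quad\Longrightarrow\quad E\in\cS_{\alpha(\lambda,n)}.
\end{equation}
In particular, a nonempty $E$ lies in $\cS_\lambda$ if and only if it lies in $\cS_{\alpha(\lambda,\min E)}$.

It will be convenient to add sets as multisets, so that $2A=A+A$ contains each point of $A$ twice. We write $B\preceq A$ if, for every $t$, $B$ has at most as many points in $[1,t]$ as $A$ does. Equivalently, $|B|\le|A|$ and the $j$th smallest point of $B$ is at least the $j$th smallest point of $A$, for $j\le|B|$. Thus, a set $B$ with $B\preceq A\in\cS_\xi$ belongs to $\cS_\xi$, and a multiset $B\preceq\sum A_i$ can be partitioned into parts $B_i\preceq A_i$.

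The next lemma is a form of \cite[Theorem 3.4]{CS}. We give a short proof which needs only \eqref{E:H}.

\begin{lem}\label{L:uncross}
Let $A_1,\dots,A_k\in\cS_\xi$ be nonempty, repetitions being allowed. Every set $B\preceq\sum A_i$ is a union of successive members of $\cS_\xi$ whose set of minima is $\preceq\sum\{\min A_i\}$.
\end{lem}

\begin{proof}
We use induction on $\xi$, the case $\xi=0$ being trivial.

\noindent{\bf Case 1:} $\xi=1$, or $\xi$ is a limit ordinal. There are partitions of $B$ into members of $\cS_\xi$ whose set of minima is $\preceq\sum\{\min A_i\}$. Choose one for which this set is $\preceq$-minimal. If its members are not successive, two of them satisfy $\min E<b<\max E$, where $b=\min E'$. We repartition $E\cup E'$ so that $b$ is either removed from the set of minima or replaced by a larger number, which is a contradiction.

For $\xi=1$, exchange $b$ and $\max E$. For a limit $\xi$, use the sets $E_{<b}\cup\{b\}$ and $(E\cup E')_{>b}$. The first is in $\cS_\xi$ by (S3). By \eqref{E:nest}, the second is a union of two members of $\cS_{\alpha(\xi,b)}$, which we may take to be successive by the inductive hypothesis. By \eqref{E:H} it is in $\cS_{\alpha(\xi,b+1)}$, and hence in $\cS_\xi$.

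\noindent{\bf Case 2:} $\xi=\gamma+1\ge2$. Each $A_i$ is a union of successive $\cS_\gamma$ sets whose minima form a set $R_i\in\cS_1$. By the inductive hypothesis, $B$ is a union of successive $\cS_\gamma$ sets whose minima form a set $R\preceq\sum R_i$. Now apply the case $\xi=1$ to $R$.
\end{proof}

From order three on, a doubled set fits into $\cS_\xi$ as soon as it starts one step later.

\begin{lem}[The doubling lemma]\label{L:double}
Let $\xi\ge3$, $A\in\cS_\xi$, $n=\min A$, and let $B\preceq2A$ be a set.
\begin{enumerate}
\item[(a)] If $n<B$, then $B\in\cS_\xi$.
\item[(b)] If $\xi=\gamma+1$, then $B$ is a union of successive, possibly empty, sets $H,C_1,\dots,C_n$ with $H\in\cS_1$ and $C_i\in\cS_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\xi$ is a limit ordinal, Lemma \ref{L:uncross} writes $B$ as a union of two successive members of $\cS_{\alpha(\xi,n)}$, and (a) follows from \eqref{E:H}. For $\xi=\gamma+1$, (b) implies (a), and we prove (b) by induction.

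Write $A=A_1\cup\dots\cup A_r$ with $r\le n$ and successive nonempty $A_i\in\cS_\gamma$, and put $a_i=\min A_i$. Cut $B$ into consecutive segments $B_i$ of $2|A_i|$ points, until it is exhausted. Then $B_i\preceq2A_i$.

If $\gamma\ge3$, let $H=\{\min B\}$, and let $C_i$ consist of the immediate successors in $B$ of the points of $B_i$. Then $a_i<C_i\preceq2A_i$, so $C_i\in\cS_\gamma$ by (a) for $\gamma$.

If $\gamma=2$, then $B_i$ is a union of at most $2a_i$ successive $\cS_1$ sets, by Lemma \ref{L:uncross}. Let $H_i$ be the longest initial segment of $B_i$ in $\cS_1$, and let $H_{r+1}=\emptyset$. The set $B_i\setminus H_i$ is a union of at most $2a_i-1$ successive $\cS_1$ sets, and $2a_i\le B_i\setminus H_i$. Therefore $C_i=(B_i\setminus H_i)\cup H_{i+1}$ is in $\cS_2$, and we take $H=H_1$.
\end{proof}

\section{Comparison of the norms of $T[\cS_\xi,\theta]$ and $T_M[\cS_\xi,\theta]$}

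Let $\cF$ be regular and $0<\theta<1$. Nonempty sets $E_1,\dots,E_k$ whose minima form a member of $\cF$ are \emph{admissible} if they are successive, and \emph{allowable} if they are pairwise disjoint. The space $T[\cF,\theta]$ is the completion of $c_{00}$ under the norm determined by
$$\|x\|\ =\ \max\Big\{\|x\|_\infty,\ \theta\sup\sum_{i=1}^k\|E_ix\|\Big\},$$
where the supremum runs over admissible sequences. We write $\|x\|_{\cF,\theta}$ when the parameters need to be shown. Using allowable sequences instead, we obtain the norm $\|\cdot\|_M$ of $T_M[\cF,\theta]$. For $\cF=\cS_\xi$, put
$$\kappa_n(\xi,\theta)\ =\ \sup\big\{\|x\|_M/\|x\|\,:\,0\ne x\in c_{00},\ n\le\supp x\big\}.$$
The theorem of Chu and Schlumprecht says that $\kappa_1(\xi,\theta)\le3$. In this section we prove the following.

\begin{thm}\label{T:global}
Let $1\le\xi<\omega_1$ and assume \eqref{E:H}.
\begin{enumerate}
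\item[(a)] $\kappa_1(\xi,\theta)\le\min\{2-\theta,5/3\}$ for all $0<\theta<1$.
\item[(b)] If $\xi\ge3$, then $\|x\|_M\le\|x\|+\theta\|x\|_\infty$ for all $x\in c_{00}$ and $0<\theta<1$.
\item[(c)] If $\xi\ge3$, there is $\theta_0>0$, depending on $\cS_\xi$, such that $\kappa_1(\xi,\theta)=1+\theta$ for all $\theta\le\theta_0$.
\end{enumerate}
\end{thm}

Let $P$ be the smallest set of functionals which contains $0$ and all $e_j^*$, and which contains $\theta\sum f_i$ whenever the $f_i\in P$ have $\cS_\xi$-admissible supports. Define $P^M$ in the same way with allowable supports. Both sets are closed under restrictions. For $x\ge0$ we have $\|x\|=\sup_{f\in P}f(x)$ and $\|x\|_M=\sup_{f\in P^M}f(x)$. By unconditionality, only such $x$ need to be considered.

A \emph{forest} is a finite sum of disjointly supported nonzero members of $P^M$, and a \emph{chain} is a finite sum of successive nonzero members of $P$. In both cases the terms are regarded as given, and the minima of their supports form the \emph{root set}. Restricting a forest or a chain to a set can only decrease the root set with respect to $\preceq$. The \emph{height} of a forest is the largest $d$ such that $\theta^d$ is one of its coefficients.

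Put $1_L^*=\sum_{j\in L}e_j^*$. Separating the terms of the form $e_j^*$ from the others, we write a forest $F$ of positive height as
\begin{equation}\label{E:split}
F\ =\ 1_L^*+\theta F'.
\end{equation}
Its root set is a disjoint union $L\cup I$. The functional $F'$ is a forest of smaller height, with root set $\sum_{v\in I}A_v$, where $A_v\in\cS_\xi$ and $\min A_v=v$.

The induction in the next proof follows the pattern of the key lemma in \cite[Section 4]{CS}: remove the top level, regroup, and cut at the points of $L$. There the cuts enlarge the admissibility family. We keep the family $\cS_\xi$ and record all the loss in the root set.

\begin{lem}[The key lemma]\label{L:key}
A forest with root set $R$ is equal, as a functional, to a chain with root set $\preceq2R$.
\end{lem}

\begin{proof}
This is clear for height $0$. Otherwise use \eqref{E:split}. By induction, $F'$ is a chain with root set $\preceq2\sum_{v\in I}A_v$. Grouping its terms according to Lemma \ref{L:uncross}, we see that $\theta F'$ is a chain with root set $\preceq2I$. Now add the functionals $e_j^*$, $j\in L$, one at a time. At each step, at most one term has support on both sides of $j$, and we cut it in two. The root set gains the point $j$ and at most one larger point. At the end it is $\preceq2I+2L$.
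\end{proof}

Let $f\in P^M\setminus P$ and $n=\min\supp f$. Then $n\ge2$, since by (S1) the only members of $P^M$ with $1$ in their support are the functionals $\theta^je_1^*$. By the key lemma,
\begin{equation}\label{E:chain}
f\ =\ \theta\sum_{b\in B}g_b,\qquad B\preceq2A,\quad A\in\cS_\xi,\quad\min A=\min B=n,
\end{equation}
where the $g_b\in P$ are successive and $\min\supp g_b=b$. For $C\subset B$, put $f_C=\theta\sum_{b\in C}g_b$. This functional is in $P$ whenever $C\in\cS_\xi$. Norms of functionals are taken in $T[\cS_\xi,\theta]^*$.

\begin{proof}[Proof of Theorem \ref{T:global} (a) and (b)]
Let $f$ be as in \eqref{E:chain}. If $\xi\ge3$, Lemma \ref{L:double}(a) shows that the restriction of $f$ to $(n,\infty)$ is in $P$. Since $f(e_n)\le\theta$, (b) follows.

For (a), we find a partition of $B$ into sets $H<C$ such that $C\in\cS_\xi$ and $H\cup\{\min C\}\in\cS_\xi$. Then $f_C$ and $f_H+\theta f_C$ are in $P$, and
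$$f\ =\ (f_H+\theta f_C)+(1-\theta)f_C$$
gives $\|f\|\le2-\theta$. In each case below $H\in\cS_1$, so $C\ne\emptyset$ because $f\notin P$.

\noindent{\bf Case 1:} $\xi\ge3$. Take $H=\{n\}$ and use Lemma \ref{L:double}(a). Together with (b), we get $\|f\|\le\min\{2-\theta,1+\theta\}\le3/2$.

\noindent{\bf Case 2:} $\xi=2$. Let $H$ be the longest initial segment of $B$ in $\cS_1$. By Lemma \ref{L:uncross}, $C$ is a union of $2n-1$ successive, possibly empty, $\cS_1$ sets. As $2n\le C$, the partition is as required. Moreover, the union of $H$ with any $n-1$ of these sets is in $\cS_2$. Averaging gives $\|f_H+\frac{n-1}{2n-1}f_C\|\le1$, so $\|f\|\le1+\frac n{2n-1}\le\frac53$.

\noindent{\bf Case 3:} $\xi=1$. Let $H$ consist of the first $n-1$ points of $B$. Then $|C|\le n+1\le2n-1\le C$, as required.

For the bound $5/3$, write $f=\theta F$, where $F$ is a forest with at most $n$ terms. Let $L_0$ be the set of those $j\in[n,2n)$ for which $e_j^*$ is a term. By the key lemma, the restriction of $F$ to $[2n,\infty)$ is a chain with at most $2(n-|L_0|)$ terms. Dividing them into two halves, we write the restriction of $f$ to $[2n,\infty)$ as $g+h$, where $g+h$, $\theta1^*_{L_0}+g$, and $\theta1^*_{L_0}+h$ are all in $P$. Coordinatewise,
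$$f\ \le\ \theta\cdot\theta1^*_{[n,2n)}+\tfrac{1-\theta}2(\theta1^*_{L_0}+g)+\tfrac{1-\theta}2(\theta1^*_{L_0}+h)+\tfrac{1+\theta}2(g+h).$$
Hence $\|f\|\le\min\{2-\theta,(3+\theta)/2\}\le5/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global} (c)]
We first claim that for every $\gamma$ with $1\le\gamma\le\xi$ and every $n\ge2$, there is a set $A_0$ such that
\begin{equation}\label{E:A0}
A_0\cup C\in\cS_\gamma\iff C\in\cS_1,\qquad\text{for all }C>A_0,
\end{equation}
where $A_0=\emptyset$ if $\gamma=1$, and $\min A_0=n$ otherwise. For a limit $\gamma$, use the set for $\alpha(\gamma,n)$. For $\gamma=\beta+1\ge2$, take $n-1$ successive maximal $\cS_\beta$ sets, starting at $n$, followed by a set $A_0'$ which works for $\beta$. If $A_0\cup C$ is a union of $n$ successive $\cS_\beta$ sets, then maximality forces the last one to contain $A_0'\cup C$. This proves the claim. Fix $A_0$ for $\gamma=\xi$ and $n=2$.

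Choose $u\in[1/4,3/8]$ so that $\ell=1+\theta^{-1}-8u$ is an integer, and let $m=\ell+4-|A_0|$. We take $\theta\le1/40$ so small that $m\ge12$ and $m>A_0$. Fix $\ve>0$. We choose nonnegative vectors $y_1<\dots<y_8$, supported on even numbers larger than $2m$, each of mass $u/\theta$, so that each pair $z=y_{2i-1}+y_{2i}$ satisfies
\begin{equation}\label{E:thin}
\supp z\in\cS_\xi,\qquad z(E)<\ve\ \text{ whenever }E\in\cS_\xi\text{ and }\min E\le N_i.
\end{equation}
Here $N_1=2m$ and $N_{i+1}=1+\max\supp y_{2i}$. To see that this is possible, note that such an $E$ is a union of $N_i$ members of $\cS_\beta$ if $\xi=\beta+1$, while $E_{>N_i}\in\cS_{\alpha(\xi,N_i)}$ if $\xi$ is a limit ordinal. So it suffices to take a vector from Proposition \ref{P:scc}, cut it into two parts of nearly equal mass, and rescale them.

Let $L$ consist of $A_0$, the interval $[m,2m-12]$, and the seven points $1+\max\supp y_i$, $i\le7$. Then $|L|=\ell$. Put
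$$x\ =\ \sum_{j\in L}e_j+\sum_{i=1}^8y_i.$$
By \eqref{E:A0}, the singletons of $L$ and the supports of the four pairs form an allowable sequence. Thus $\|x\|_M\ge\theta(\ell+8u)=1+\theta$.

It remains to show that $\|x\|\le1+4\ve$. We have $\|x\|_\infty=1$ if $\ve<1$. Let $G$ be a chain supported in $\supp x$, with root set $B\in\cS_\xi$. Apart from its terms of the form $e_j^*$, all coefficients of $G$ are at most $\theta$.

\noindent{\bf Case 1:} $\min B\ge\min\supp y_1$. By \eqref{E:thin}, $z(B)<\ve$ for all but at most one of the pairs $z$. Hence $\theta G(x)\le2u+\theta(7+8u+4\ve)\le1+4\ve$.

\noindent{\bf Case 2:} $\min B<\min\supp y_1$. The terms $e_j^*$ with $j\notin L$ contribute at most $4\ve$ to $G(x)$. We show that the other terms contribute at most $\ell+8u-1=\theta^{-1}$.

Suppose that some $j\in A_0\cup\{m\}$ is not in $B$. Then either $G(e_j)=0$, or $j$ belongs to the support of the same term as an earlier point of $A_0$. Accordingly, at least $1$ or $2(1-\theta)\ge1$ is lost from the bound $\ell+8u$.

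Otherwise, $|B|\le|A_0|+m=\ell+4$ by \eqref{E:A0}. A term whose range contains $r$ points of $L$ meets at most $r+1$ of the $y_i$. It contributes $1$ if it is $e_j^*$ with $j\in L$, and at most $\theta r+(r+1)u$ if not. In both cases this is at most $u+(1-u)r$, since $\theta+2u\le1$. The total is at most $(\ell+4)u+(1-u)\ell=\ell+4u\le\ell+8u-1$.
\end{proof}

\begin{rek}
For $\xi=1$, the bound $2-\theta$ is sharp to first order as $\theta\to1$. Indeed, for $\theta\ge1/2$ the vector $x=e_3+\frac{1-\theta}\theta(e_2+e_4)$ has $\|x\|=1$, while the sets $\{2,4\}$ and $\{3\}$ give $\|x\|_M\ge2-\theta-2(1-\theta)^2$.
\end{rek}

\section{The asymptotic constants}

Let $\kappa_\infty(\xi,\theta)=\lim_n\kappa_n(\xi,\theta)$. This section is devoted to the following result.

\begin{thm}\label{T:tail}
Let $1\le\xi<\omega_1$, $0<\theta<1$, and assume \eqref{E:H}.
\begin{enumerate}
\item[(a)] If $\xi\ge3$, then $\kappa_n(\xi,\theta)\le1+(1-\theta)/n$ for all $n\ge3$.
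\item[(b)] $\kappa_n(1,\theta)\le\frac{3-\theta}2\big(1+\frac2n\big)$ for all $n\ge16$.
\item[(c)] $\kappa_\infty(1,\theta)>1$ and $\kappa_\infty(2,\theta)>1$. If $\theta\ge1/2$, then $\kappa_\infty(1,\theta)=\frac{3-\theta}2$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:tail} (a)]
Let $f$ be as in \eqref{E:chain}, with $n\ge3$. Define $\gamma\ge2$ by $\gamma+1=\xi$ if $\xi$ is a successor, and by $\gamma+1=\alpha(\xi,n)$ otherwise. Then $A\in\cS_{\gamma+1}$, and every subset of $B$ which is a union of $n$ successive $\cS_\gamma$ sets lies in $\cS_\xi$. Write $B=H\cup C_1\cup\dots\cup C_n$ as in Lemma \ref{L:double}(b). Since $f\notin P$, none of these sets is empty. Clearly $f-f_H\in P$.

The set $H'=H\cup\{\min C_1\}$ is in $\cS_2$, and hence in $\cS_\gamma$ by (S2). For each $i$,
$$(B\setminus C_i)\cup\{\min C_i\}\ \preceq\ H'+\sum_{j\ne i}C_j,$$
so the left side is in $\cS_\xi$ by Lemma \ref{L:uncross}. Treating $f_{C_i}$ as a single term, we obtain $f-(1-\theta)f_{C_i}\in P$. Finally,
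$$nf\ =\ (1-\theta)(f-f_H)+\sum_{i=1}^n\big(f-(1-\theta)f_{C_i}\big),$$
and thus $\|f\|\le1+(1-\theta)/n$.
\end{proof}

\begin{rek}
If $\xi\ge3$ is a successor, or if $\xi$ is a limit ordinal with $\alpha(\xi,2)\ge3$, this proof also works for $n=2$. In these cases $\kappa_1(\xi,\theta)\le\min\{1+\theta,\frac{3-\theta}2\}\le\frac43$.
\end{rek}

We turn to $\xi=1$. The restriction of a forest to an interval may meet all of its terms. The next lemma shows that, after regrouping, the number of terms is almost additive over intervals.

\begin{lem}\label{L:marker}
Let $\xi=1$, and let $F$ be a forest with root set $R$. There is a set $Q\subset\supp F$ with $Q\preceq R$ such that, for every nonempty interval $J$, the functional $JF$ can be written as a forest with root set $\preceq(Q\cap J)+\{\min J\}$.
\end{lem}

\begin{proof}
For height $0$, take $Q=R$. Otherwise use \eqref{E:split}, and let $Q'$ be the set obtained by induction for $F'$. By Lemma \ref{L:uncross}, $Q'$ is a union of successive sets $Q_i\in\cS_1$ whose minima form a set $I'\preceq I$. Put $Q=L\cup I'$.

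Given $J$, at most one $Q_i$ starts before $J$ and meets $J$. Let $Z$ be the multiset $\{\min J\}+(Q_i\cap J)$ for this $i$, or $Z=\{\min J\}$ if there is no such $i$. Then $|Z|\le\min J$, and $JF'$ is a forest with root set $\preceq Z+\sum_{\min Q_i\in J}Q_i$. This root set can therefore be partitioned into $\cS_1$ sets whose minima are $\preceq\{\min J\}+(I'\cap J)$. Group the terms accordingly, multiply by $\theta$, and add the terms $e_j^*$, $j\in L\cap J$.
\end{proof}

Let $\|x\|_{(s)}$ be the maximum of $\sum\|E_ix\|$ over all sequences of at most $s$ successive sets. Note that $\|y\|_{(s)}+\|z\|_{(t)}\le\|y+z\|_{(s+t)}$ if $y<z$, and that $\theta\|x\|_{(s)}\le\|x\|$ if $s\le\supp x$.

\begin{prop}\label{P:three}
Let $\xi=1$ and $c=(3-\theta)/2$. If $x\ge0$ and a forest $F$ with at most $k$ terms are supported in $[16,\infty)$, then $F(x)\le c\|x\|_{(k+2)}$.
\end{prop}

\begin{proof}
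We use induction on the height, the case of height $0$ being clear. Write $F$ as in \eqref{E:split}, and let $Q'$ be the set given by Lemma \ref{L:marker} for $F'$. Put $q(E)=|Q'\cap E|$ and $\mu(E)=F'(Ex)$. For every interval $J$,
\begin{align}
\mu(J)&\ \le\ \|Jx\|_{(2q(J)+2)},\label{E:i}\\
c^{-1}\mu(J)&\ \le\ \|Jx\|_{(q(J)+3)},\label{E:ii}\\
\theta\mu(J)&\ \le\ \|Jx\|_{(2)}\qquad\text{if }q(J)<J.\label{E:iii}
\end{align}
Indeed, $JF'$ is a forest with at most $q(J)+1$ terms. So \eqref{E:i} follows from the key lemma, and \eqref{E:ii} from the inductive hypothesis. In \eqref{E:iii} we have $\theta JF'\in P^M$, and we apply the key lemma to this single term.

\noindent{\bf Step 1:} three sequences of intervals. By Lemma \ref{L:uncross}, $Q'$ is a union of at most $|I|$ successive $\cS_1$ sets. Move each of them eight places forward within $Q'$, discarding what falls off the end, and let the first eight points of $Q'$ form a new set. This gives a partition of $[16,\infty)$ into at most $|I|+1$ intervals $W$ with
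$$q(W)\ \le\ M_W\ :=\ \min W-8.$$
The points of $L\cap W$ divide the rest of $W$ into intervals $J_0,\dots,J_r$, where $r=|L\cap W|$. We call them \emph{gaps}; some may be empty. Let $z$ be the largest index with $\sum_{i<z}q(J_i)\le M_W/2$. Then also $\sum_{i>z}q(J_i)\le M_W/2$. We call $J_z$ the \emph{central gap} of $W$.

Assign the points of $L$, in increasing order, alternately to $L_1$ and $L_2$. For $i=1,2$, let $\cP_i$ consist of the singletons of $L_i$ and the intervals into which $L_i$ cuts the sets $W$. Each of the latter is a gap, or consists of two adjacent gaps and the point between them. Let $\cP_3$ consist of the singletons of $L$ and the central gaps. Each $\cP_i$ has at most $|I|+|L|+2\le k+2$ members. With $\Sigma_i=\sum_{E\in\cP_i}\|Ex\|$, it therefore suffices to prove that
\begin{equation}\label{E:goal}
2F(x)\ \le\ \Sigma_1+\Sigma_2+(1-\theta)\Sigma_3.
\end{equation}

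\noindent{\bf Step 2:} estimates inside one interval $W$. Put $M=M_W$, and recall that $\|Ex\|\ge\theta\|Ex\|_{(M+8)}$ for $E\subset W$. Suppose that $E\in\cP_1\cup\cP_2$ is formed from one or two noncentral gaps. Then $2q(E)\le M$, and \eqref{E:i}, with at most $M+5$ sets in total, gives
\begin{equation}\label{E:light}
\|Ex\|\ \ge\ \theta\mu(E)+\theta x(L\cap E).
\end{equation}

Now let $J$ be the central gap, let $E_i$ be the member of $\cP_i$ formed with it, and put $q_i=q(E_i\setminus J)$. Then $q_3=0$, and by symmetry we may assume $q_2\le q_1\le M/2$. By alternation, $E_1\setminus J$ and $E_2\setminus J$ lie on opposite sides of $J$, so $q(J)+q_1+q_2\le M$. Divide $J$ into two intervals $J'$ and $J''$ with $q(J')=\min\{q(J),M-2q_1\}$. Then
$$2q_1+q(J')\le M,\qquad 2q_i+q(J')+2q(J'')\le M\quad(i=2,3).$$
The second inequality follows from the first if $q(J'')=0$; otherwise its left side equals $2(q_i+q_1+q(J))-M$.

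We apply \eqref{E:i} to the noncentral gap of $E_i$, if there is one, and \eqref{E:ii} to $J'$. To $J''$ we apply \eqref{E:iii} if $i=1$, and \eqref{E:i} if $i=2,3$. Counting one more set for the possible point of $L\cap E_i$, we use at most $M+8$ sets. Thus
\begin{equation}\label{E:heavy}
\|E_ix\|\ \ge\ \theta\Big(\mu(E_i\setminus J)+x(L\cap E_i)+c^{-1}\mu(J')+\tau_i\mu(J'')\Big),
\end{equation}
where $\tau_1=\theta$ and $\tau_2=\tau_3=1$.

\noindent{\bf Step 3:} summation. Insert \eqref{E:light} and \eqref{E:heavy} into the right side of \eqref{E:goal}. Each $x_j$, $j\in L$, receives the coefficient $1+\theta+(1-\theta)=2$. The measure of each noncentral gap receives $2\theta$. The number $\mu(J')$ receives $\theta(3-\theta)/c=2\theta$, and $\mu(J'')$ receives $\theta(\theta+1+1-\theta)=2\theta$. The total is $2x(L)+2\theta F'(x)=2F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tail} (b)]
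Let $f\in P^M\setminus P$ with $m=\min\supp f\ge n\ge16$, and let $x\ge0$ be supported in $[m,\infty)$. Then $f=\theta F$ for a forest $F$ with at most $m$ terms, so
$$f(x)\ \le\ c\theta\|x\|_{(m+2)}\ \le\ c\theta\tfrac{m+2}m\|x\|_{(m)}\ \le\ c\big(1+\tfrac2n\big)\|x\|.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tail} (c)]
Let $0<w\le\min\{1,\frac1{2\theta}\}$ and $b\ge\max\{4,\frac2{1-\theta}\}$. Let $z_m$ be the vector on $[m,4m)$ in which the pattern $(b,w,w)$ is repeated $m$ times. For any $\xi$ we have $\|y\|\le\max\{\|y\|_\infty,\theta\|y\|_1\}$. If an interval $E$ contains $j$ of the coordinates equal to $b$, then $\theta\|Ez_m\|_1\le\theta bj+j+1$, and hence $\|Ez_m\|\le1+(b-1)j$.

Suppose that $\cS_1$-admissible intervals $E_j$ start at $t\in[m,4m)$, and that $r$ coordinates equal to $b$ precede $t$. Then $t\le m+3r$, so
\begin{equation}\label{E:zm}
\sum_j\|E_jz_m\|\ \le\ t+(b-1)(m-r)\ \le\ bm-(b-4)r.
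\end{equation}
On the other hand, consider $m-2$ singletons at coordinates equal to $b$, together with two sets which each contain $m$ of the coordinates equal to $w$. These sets $D_j$ are $\cS_1$-allowable, and
\begin{equation}\label{E:zmM}
\sum_j\|D_jz_m\|_M\ \ge\ (m-2)b+2\theta wm.
\end{equation}

\noindent{\bf Case 1:} $\xi=1$. By \eqref{E:zm}, $\|z_m\|\le\theta bm$ for $m\ge1/\theta$. So \eqref{E:zmM} gives $\kappa_\infty(1,\theta)\ge1+2\theta w/b$. For $\theta\ge1/2$ we may take $w=\frac1{2\theta}$ and $b=\frac2{1-\theta}$. The lower bound is then $(3-\theta)/2$, which matches (b).

\noindent{\bf Case 2:} $\xi=2$. Take $w=1/2$ and $b=5/(1-\theta)$, so that $\theta(b+1)\le b-4$. Let $k=\lceil1/\theta\rceil$, $n\ge\max\{4,k\}$, $m_i=n^{i+1}$, and
$$x\ =\ n(b+1)\sum_{j=n}^{n+k-1}e_j+\sum_{i=1}^{n-1}\frac{z_{m_i}}{m_i}.$$
By \eqref{E:zmM}, $\|x\|_M\ge\theta n\big(k(b+1)+b+\theta\big)-O(1)$ as $n\to\infty$.

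Let $(E_j)$ be $\cS_2$-admissible intervals with minima in $\supp x$. If they start after $n+k-1$, then $\sum\|E_jx\|\le n(b+1)$. Otherwise they form at most $n+k$ successive $\cS_1$-admissible groups. Let $s_i$ be the number of groups starting in $\supp z_{m_i}$. We claim that
$$m_i^{-1}\sum_j\|E_jz_{m_i}\|\ \le\ b-1+s_i+4b/n.$$
For $s_i\ge2$, this is the $\ell_1$ bound. Of the groups starting before $m_i$, only the last can meet $z_{m_i}$, and it has at most $4m_{i-1}$ members. Its contribution to the sum is at most $4bm_{i-1}$ plus $\theta$ times the mass that it covers. This settles the case $s_i=0$. If $s_i=1$, that mass is at most $(b+1)r$, with $r$ as in \eqref{E:zm}, and the claim follows from \eqref{E:zm}.

Summing over $i$, and using $\theta k\ge1$, we get $\|x\|\le\theta n\big(k(b+1)+b\big)+O(1)$. Hence $\kappa_\infty(2,\theta)>1$.
\end{proof}

\section{Dependence on the approximating sequences}

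We no longer assume \eqref{E:H}. The approximating systems for $\xi$ form a $G_\delta$ subset of a countable product of countable discrete spaces, and thus a Polish space.

\begin{thm}\label{T:choice}
Let $1\le\xi<\omega_1$.
\begin{enumerate}
\item[(a)] If $\xi<\omega^2$, the norms of $T[\cS_\xi,\theta]$ and $T_M[\cS_\xi,\theta]$ are equivalent for every approximating system and every $0<\theta<1$.
\item[(b)] If $\xi\ge\omega^2$, then for a comeager set of approximating systems, there is no $0<\theta<1$ for which $T[\cS_\xi,\theta]$ and $T_M[\cS_\xi,\theta]$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:choice} (a)]
There are only finitely many limit ordinals $\omega j\le\xi$. Choose $n_0\ge2$ with $\alpha(\omega j,n_0)>\omega(j-1)$ for all of them. Define a new system by $\alpha'(\omega j,n)=n$ for $n<n_0$, and $\alpha'(\omega j,n)=\alpha(\omega j,n)$ for $n\ge n_0$. It satisfies \eqref{E:H}. For $n\ne n_0-1$, this is because the next term of the sequence is obtained by adding a positive integer; for $n=n_0-1$, it follows from (S2) with $\gamma=n_0$.

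If the two systems give the same family of order $\omega(j-1)$ on some tail of $\N$, then on this tail they give the same families of all orders $\omega(j-1)+r$, $r\in\N$. By (S2), the indices $n<n_0$ are redundant on a further tail in both definitions of $\cS_{\omega j}$. By induction, the two versions of $\cS_\xi$ agree on a tail. Theorem \ref{T:global} now gives the equivalence of the norms on this tail, and hence on $c_{00}$.
\end{proof}

For (b), we construct $k$ members of $\cS_\xi$ which are so thoroughly interlaced that admissible sequences cannot separate them efficiently. The vector which detects this consists of many layers of special convex combinations. Layered vectors of this general type were used for mixed Tsirelson spaces in \cite{ADKM,LeT}. There the estimates come from the weights $\theta_n$, whereas here the weight is fixed.

Let $\cR$ be the family $\cS_\omega$ defined by $\alpha(\omega,n)=n$. For the system $\alpha(\omega(j+1),n)=\omega j+n$, we have $\cS_{\omega m}=\cR^{[m]}$. For a nondecreasing $p:\N\to\N$, define the regular family
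$$\cD_p\ =\ \{\emptyset\}\cup\{E\ne\emptyset\,:\,E\in\cR^{[p(\min E)]}\}.$$

\begin{lem}\label{L:blocks}
For each $0<\theta<1$ there is a null sequence $(a_k(\theta))$ such that the following holds. Given $k,h,n\in\N$, there are nondecreasing functions $p_1,\dots,p_k:\N\to\N$, a probability vector $x$ with $n\le\supp x$, and a partition of $\supp x$ into sets $B_i\in\cD_{p_i}^{[k]}$, $i\le k$, such that $x(B_i)=1/k$ and
$$\|x\|_{\cF,\theta}\le a_k(\theta)\ \text{ for all }\theta,\qquad\text{where }\ \cF=\cR^{[h]}[\cG],\quad\cG=\bigcup_{i=1}^k\cD_{p_i}^{[k+1]}.$$
\end{lem}

\begin{proof}
{\bf Step 1:} the construction. Start with $p_i=h$ on $[1,\max\{n,k\}]$. Suppose that all $p_i$ have been defined on $[1,t]$, and let $S\subset\{1,\dots,k\}$. By recursion on $s=|S|$, we describe how to extend them to some $[1,t']$ and to build a probability vector supported in $(t,t']$, called an \emph{$S$-block}. For $i\notin S$, the function $p_i$ will be constant on $[t,t']$.

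If $S=\emptyset$, the block is $e_{t+1}$, and $t'=t+1$. Otherwise, let $m=(k+1)\max_ip_i(t)$. Put $p_i(t+1)=m+2$ for $i\in S$, and $p_i(t+1)=p_i(t)$ for $i\notin S$. For each $c\in S$ in turn, do the following. Build an infinite sequence of successive $(S\setminus\{c\})$-blocks, and apply Proposition \ref{P:scc} to the minima of their supports. This gives a finite convex combination $y^c$ of these blocks, in which the minima of the blocks used form a set in $\cS_1[\cR^{[m]}]$, and every $\cR^{[m]}$ set of minima has weight less than $1/(2s)$. Discard everything constructed after the last block used, and pass to the next $c$.

The $S$-block is $y=\frac1s\sum_{c\in S}y^c$. The blocks used in the $y^c$ are its \emph{children}. We have $\|y\|_\infty\le1/s$, and
\begin{enumerate}
\item[($*$)] if $E\in\cR^{[h]}$, or if $E\in\cD_{p_i}^{[k+1]}$ for some $i\notin S$, then the children whose range meets $E$ have total weight at most $1/s$ in $y$.
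\end{enumerate}
Indeed, in both cases $E\cap[1,t']\in\cR^{[m]}$. Among the children in $y^c$ whose range meets $E$, the minima of all but the first form a set $\preceq E\cap[1,t']$. So these children have weight at most $2\cdot\frac1{2s}$ in $y^c$.

Let $x$ be a $\{1,\dots,k\}$-block, and extend the $p_i$ to $\N$ as constants. Let $B_i$ be the union of the supports of the $\{i\}$-blocks descending from $x$. For $x$ and each of its descendants $y$, induction on $s\ge1$ gives
$$y(B_i)=1/s\quad\text{and}\quad B_i\cap\supp y\in\cD_{p_i}^{[s]}\qquad(i\in S).$$
For the second assertion, note that the minima of the children form a set in $\cS_2[\cR^{[m]}]\subset\cR^{[m+2]}$. This set is in $\cD_{p_i}$, since $p_i(t+1)=m+2$.

\noindent{\bf Step 2:} the estimate. Fix $\theta$. Let $a_s\le1$ be the supremum of $\|y\|_{\cF,\theta}$ over all $S$-blocks with $|S|=s$, in all the constructions above, for all $k,h,n$. Put
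$$b_0=1,\qquad b_s=a_{s-1}+\frac1s,\qquad d_s=\frac1s\sum_{j=0}^{s-1}b_j\qquad(s\ge1).$$
Let $(E_j)$ be $\cF$-admissible, let $E$ be its set of minima, and put $\nu(z)=\sum_j\|E_jz\|_{\cF,\theta}$. The seminorm $\nu$ is at most $1$ on probability vectors. If $\ran z$ misses $E$, then at most one $E_j$ meets $\supp z$, so $\nu(z)\le\|z\|_{\cF,\theta}$.

Suppose first that $z$ is an $S$-block with $E\cap\ran z\in\cD_{p_i}^{[k+1]}$. If $i\notin S$, then ($*$) gives $\nu(z)\le b_s$. If $i\in S$, then $\nu(z)\le d_s$ by induction on $s$. Indeed, the $(S\setminus\{i\})$-children have weight $1/s$ and satisfy $\nu\le b_{s-1}$, while the other children satisfy $\nu\le d_{s-1}$.

In general, $E$ is a union of successive members of $\cG$ whose minima form a set $H\in\cR^{[h]}$. Let $y$ be an $S$-block with $s\ge2$. By ($*$), the children whose range meets $H$ have weight at most $1/s$. For every other child $z$ we have $E\cap\ran z\in\cG$. Therefore
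$$a_s\ \le\ \frac1s+\theta\max\{b_{s-1},d_{s-1}\}.$$
It follows that $\limsup a_s\le\theta\limsup a_s$, so $a_s\to0$.
\end{proof}

Let $\mathcal U_{k,n}$ be the set of approximating systems for $\xi$ for which there are a probability vector $x$ with $n\le\supp x$, and a partition of its support into $B_1,\dots,B_k\in\cS_\xi$, such that
\begin{equation}\label{E:bad}
x(B_i)=1/k\quad(i\le k),\qquad\|x\|_{\cS_\xi,\theta}\le a_k(\theta)\quad(0<\theta<1).
\end{equation}
If $n\ge k$, the sets $B_i$ are allowable, and so $\|x\|_M\ge\theta^2$.

\begin{lem}\label{L:generic}
If $\xi\ge\omega^2$, then $\mathcal U_{k,n}$ is open and dense.
\end{lem}

\begin{proof}
By transfinite induction, the members of $\cS_\xi$ contained in a given finite set are determined by finitely many values of the system. Hence $\mathcal U_{k,n}$ is open.

For density, write $\xi=\lambda+\beta$, where $\lambda$ is a nonzero multiple of $\omega^2$ and $\beta<\omega^2$. Suppose that finitely many values of some system are prescribed. Prescribing more values of the same system, we may assume that they are the $\alpha(\mu,t)$ with $\mu\in\Lambda$ and $t\le n_0$, where $\Lambda$ is finite and
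\begin{itemize}
\item $\Lambda$ contains all limit ordinals in $[\lambda,\xi]$, and $\alpha(\mu,n_0)>\lambda$ for those $\mu$ which exceed $\lambda$;
\item $\xi$ and every prescribed value have the form $\mu'+r$ with $\mu'\in\Lambda\cup\{0\}$ and $r\le d$, for some fixed $d\in\N$.
\end{itemize}
To arrange this, choose $n_0$ first and then close up $\Lambda$; it stays finite by K\"onig's lemma. By the first property, every system with these values satisfies
\begin{equation}\label{E:up}
n_0\le E\in\cS_\lambda\quad\Longrightarrow\quad E\in\cS_\xi.
\end{equation}

Apply Lemma \ref{L:blocks} with $h=(|\Lambda|+1)(d+1)$, and with $\max\{n,n_0+k\}$ in place of $n$. Let $N=\max\supp x$ and $M=\max_ip_i(N)$. Choose a limit ordinal $\eta<\lambda$ above $\alpha(\lambda,n_0)$ and above all members of $\Lambda$ smaller than $\lambda$. Since $\eta+\omega^2\le\lambda$, the ordinals
$$\lambda_{i,s}\ =\ \eta+\omega\cdot M\big((k+1)(i-1)+s\big),\qquad1\le i\le k,\quad0\le s\le k,$$
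are smaller than $\lambda$. For $t\le N$, we put
\begin{align*}
\alpha(\lambda_{i,0},t)&=t,\\
\alpha(\lambda_{i,s-1}+\omega j,t)&=\lambda_{i,s-1}+\omega(j-1)+t&&(s\ge1,\ 1\le j<M),\\
\alpha(\lambda_{i,s},t)&=\lambda_{i,s-1}+\omega(p_i(t)-1)+t&&(s\ge1),\\
\alpha(\lambda,t)&=\lambda_{\min\{t-n_0,k\},k}+t&&(t>n_0),\\
\alpha(\mu,t)&=\alpha(\mu,n_0)+(t-n_0)&&(t>n_0,\ \mu\in\Lambda\setminus\{\lambda\}).
\end{align*}
Each of the resulting finite sequences is strictly increasing and stays below its limit ordinal. So we can complete them to an approximating system.

From now on we consider only subsets of $[1,N]$. The first three lines give $\cS_{\lambda_{i,0}}=\cR$ and $\cS_{\lambda_{i,s}}=\cD_{p_i}[\cS_{\lambda_{i,s-1}}]$. Hence
$$B_i\ \in\ \cS_{\lambda_{i,k}}\ =\ \cD_{p_i}^{[k]}[\cR]\ \subset\ \cG.$$
The fourth line, with $t=n_0+i$, and \eqref{E:up} show that $B_i\in\cS_\xi$.

Let $\mu\in\Lambda$ and $\emptyset\ne E\in\cS_\mu$. Then $E\in\cS_{\mu'+r}$, where $r\le\min E+d$ and $\mu'$ is $0$, a smaller member of $\Lambda$, or one of the $\lambda_{i,k}$. Thus $E\in\cR[\cS_d[\cS_{\mu'}]]\subset\cR^{[d+1]}[\cS_{\mu'}]$. By induction, the $j$th smallest member $\mu$ of $\Lambda$ satisfies $\cS_\mu\subset\cR^{[j(d+1)]}[\cG]$. Consequently $\cS_\xi\subset\cR^{[h]}[\cG]=\cF$, and \eqref{E:bad} follows.
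\end{proof}

This already shows that the two norms are generically inequivalent. To exclude other isomorphisms, we adapt the argument by which Lindenstrauss and Pe\l czy\'nski \cite{LP} proved the uniqueness of the unconditional basis of $\ell_1$. We need a result of Johnson.

\begin{prop}[{\cite[Proposition 1]{Jo}}]\label{P:Johnson}
For each $k$ there is $r$ with the following property. If $Z$ has a $1$-unconditional basis, then every subspace of $Z$ of dimension at most $k$ is mapped into the span of $r$ disjointly supported vectors by an automorphism $V$ of $Z$ with $\|V\|\|V^{-1}\|\le2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:choice} (b)]
Take a system in the comeager set $\bigcap_{k,n}\mathcal U_{k,n}$. Suppose that $U$ is an isomorphism from $X=T[\cS_\xi,\theta]$ onto $Y=T_M[\cS_\xi,\theta]$.

Fix an integer $m\ge\theta^{-4}$. Since $\cS_1\subset\cS_\xi$, any $m^j$ disjointly supported vectors $y_i$ beyond $m$ satisfy $\|\sum y_i\|_M\ge\theta^j\sum\|y_i\|_M$. So, in any disjointly supported family beyond $m$, the $l$th largest norm is at most $\theta^{-1}l^{-3/4}\|\sum y_i\|_M$. Thus $Y$ satisfies a lower $3/2$-estimate, and therefore has cotype $2$ \cite[Section 1.f]{LT}. Then $X$ has cotype $2$ as well, and so it satisfies a lower $2$-estimate with some constant $c_2$.

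Fix $k$ and $\ve>0$, and let $r$ be given by Proposition \ref{P:Johnson}. There are infinitely many successive vectors as in \eqref{E:bad}. By compactness, we can choose two of them, $x$ and $x'$, with partitions $(B_i)$ and $(B_i')$, so that the vectors $z_i=B_ix-B_i'x'$ satisfy
$$\|Uz_i-w_i\|_M<\ve\quad(i\le k),\qquad\text{where }w_i=[r,\infty)\,Uz_i.$$
We apply Proposition \ref{P:Johnson} to the closed span of $(e_j)_{j\ge r}$ in $Y$. There, any $r$ disjointly supported normalized vectors are $\theta^{-1}$-equivalent to the basis of $\ell_1^r$. Hence the $w_i$ lie in a subspace of $Y$ which is $2\theta^{-1}$-isomorphic to a finite-dimensional $\ell_1$ space.

Define $R:X\to\ell_2^k$ by $Rz=(\theta z(B_i))_{i=1}^k$. Since $B_i\in\cS_\xi$, we have $\|R\|\le c_2$. Also $\|Rz_i\|=\theta/k$. By Grothendieck's theorem \cite{LP}, the $1$-summing norm of an operator from $\ell_1$ to a Hilbert space is at most $K_G$ times its norm. Therefore
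$$\sum_{i=1}^k\|RU^{-1}w_i\|\ \le\ 2\theta^{-1}K_Gc_2\|U^{-1}\|\max_\pm\Big\|\sum_{i=1}^k\pm w_i\Big\|_M.$$
By \eqref{E:bad}, $\|\sum\pm z_i\|\le2a_k(\theta)$. Letting $\ve\to0$, we obtain
$$\theta\ \le\ 4\theta^{-1}K_Gc_2\|U^{-1}\|\|U\|\,a_k(\theta),$$
which is false for large $k$.
\end{proof}

\begin{rek}
Among general regular families, there are counterexamples of the same order as $\cS_1$. Fix a system as in the last proof. For each pair $k\le n$, choose $x$ and $B_1,\dots,B_k$ as in the definition of $\mathcal U_{k,n}$. Let $\cF$ be the smallest hereditary and spreading family containing $\cS_1$ and all these sets. The size of a member of $\cF$ is bounded by a function of its minimum, so $\cF$ is regular and has the same Cantor--Bendixson index as $\cS_1$. Since $\cS_1\subset\cF\subset\cS_\xi$, the same proof shows that $T[\cF,\theta]$ and $T_M[\cF,\theta]$ are not isomorphic for any $\theta$.
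\end{rek}

\end{document}
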